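# A short proof of periodic congestion collapse in the Perry–Whitt fluid model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perry and Whitt studied two underloaded service pools under an overload-sharing control. Their main result is that the fluid model can oscillate forever, and that whenever it does, it has a periodic equilibrium. We give a short elementary proof. One concavity inequality makes the states at the switching times eventually monotone, so every oscillating solution *converges* to a periodic one. A supplement shows that the periodic equilibrium is unique in Perry and Whitt's example, but not in general.

## 1. The model and the results

### The model

We use the symmetric switching fluid model of [1, Definition 3.1]. Numbered references to [1] follow the arXiv version. The parameters satisfy the standing assumptions of [1]:
$$0<\theta<\mu<1,\qquad \kappa>0,\qquad \tau>0,\qquad 0<\lambda\le 1-\tau .$$
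Put $a=1-\mu$.

The state is $x=(q_1,q_2,u,v)$. Here $q_1,q_2$ are the queues, $u=z_{2,1}$ is the class-2 fluid in pool 1, and $v=z_{1,2}$ is the class-1 fluid in pool 2. Both pools are full, so they complete service at rates $1-au$ and $1-av$. Write $\Delta=q_2-q_1$. The *mirror image* of $x$ is $(q_2,q_1,v,u)$.

A *start state* has $\Delta>\kappa$, $0\le u<\tau$ and $v=\tau$. From it the system runs a *half-cycle* with two phases.

**Sharing**, until $\Delta=\kappa$:
$$\dot u=1-u,\quad \dot v=-\mu v,\quad \dot q_1=\lambda-\theta q_1,\quad \dot q_2=\lambda-\theta q_2-(2-au-av).$$

**Recovery**, until $u\le\tau$:
$$\dot u=-\mu u,\quad \dot v=-\mu v,\quad \dot q_1=\lambda-\theta q_1-(1-au),\quad \dot q_2=\lambda-\theta q_2-(1-av).$$

If the mirror image of the final state is a start state, another half-cycle follows with the labels exchanged. We call a solution

- *endless* if this continues forever, with the $q_i$ allowed to take any real values;
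- *oscillating* if it is endless and $0<q_i\le\lambda/\theta$ at all times;
- *symmetric periodic* if its first half-cycle ends at the mirror image of its initial state.

The condition $\mathcal O\ne\emptyset$ of [1] means that an oscillating solution exists (see [1, §§3–4]). A symmetric periodic solution is nonconstant and satisfies the identities of [1, Theorem 5.4]. In the notation there, $T_3=T_1$, $T_4=T_2$, and the period is $\Sigma_4=2\Sigma_2$.

Let $t_n$ be the time at which half-cycle $n$ starts, with $t_0=0$. As in [1, Definition 4.4], $x$ *converges* to a periodic solution $x^*$ if its phase durations converge to those of $x^*$ and $x(t_{2n}+\cdot)\to x^*$ uniformly on bounded intervals.

### Previous results

The main result of [1] has two parts.

- **Theorem 5.4.** If $\mathcal O\neq\emptyset$, there is a symmetric periodic equilibrium, and it is itself oscillating.
- **Theorem 5.5.** There are parameters for which $\mathcal O\ne\emptyset$.

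The proof of the first part applies Brouwer's theorem to a return map on a rectangle. In the arXiv version, orbits that never stop are shown to stay in the rectangle. However, the whole rectangle is not shown to map into itself, and the queue lengths at the fixed point are not examined. The proof of the second part uses a chain of bounds [1, Appendix B] followed by a numerical check. I know of no other proof of either part.

Convergence to the periodic equilibrium and its uniqueness are left open [1, Conjecture 5.1]. They are studied in [1, §6] only for an approximating system without abandonment.

### What is new

**Theorem 1.**

(a) Every endless solution converges to a symmetric periodic solution.

(b) If the solution is oscillating, its limit satisfies $0\le q_i<\lambda/\theta$, with $q_i>0$ except possibly at the instants when a half-cycle starts. In particular, if $\mathcal O\ne\emptyset$, the model has a symmetric periodic equilibrium.

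(c) Fix $\mu,\theta,\kappa,\tau$. For every $\lambda$ with $\mathcal O\ne\emptyset$, except possibly the smallest such $\lambda$, some symmetric periodic solution is itself oscillating.

(d) Let $\mu=\kappa=0.1$, $\theta=\tau=0.01$ and $\lambda=0.98$, as in [1, §7.3]. Every start state with $q_1>0$, $q_2\le 98$ and $\Delta\ge4$ gives an oscillating solution.

This gives both parts of the result of [1], together with the convergence assertion of their conjecture. The exception in (c) is a necessary correction to the statement in [1]. At the smallest $\lambda$, a queue of the periodic equilibrium can touch zero at isolated instants, as Theorem 2(c) shows.

The proof in Section 2 uses scalar linear differential equations, one second derivative, and the convergence of bounded monotone sequences. It uses no fixed-point theorem, no computer calculation and no result of [1].

The new ingredients are the coordinates $(z,p)$ and the concavity in Step 2. Step 3 is an elementary instance of the eventual monotonicity of planar competitive maps, an idea due to de Mottoni and Schiaffino [2]; see also [3]. We prove what we need directly.

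## 2. Proof of Theorem 1

### Step 1. One half-cycle

Write the start state as $(m,\,m+D,\,z,\,\tau)$. During sharing, $u=1-(1-z)e^{-t}$, $v=\tau e^{-\mu t}$ and $\dot\Delta=-\theta\Delta-g_z(t)$, where
$$g_z(t)=2-au-av=1+\mu+a(1-z)e^{-t}-a\tau e^{-\mu t}\in[2\mu,2].$$
So sharing ends at a finite time $s$. Let $p=u(s)$ be the peak of $u$. Then
$$e^s=\frac{1-z}{1-p}.$$
If $p\le\tau$, the half-cycle ends with $\Delta=\kappa$, and no further half-cycle follows. We may therefore assume that $(z,p)\in R:=[0,\tau)\times(\tau,1)$.

The condition $\Delta(s)=\kappa$ reads
$$D=G(z,p):=\kappa e^{\theta s}+\int_0^s e^{\theta t}g_z(t)\,dt. \tag{1}$$
The function $G$ exceeds $\kappa$ and is strictly increasing in $p$, because $s$ is. In particular, every $(z,p)\in R$ arises from a start state.

Recovery lasts $r=\mu^{-1}\log(p/\tau)$. Put
$$\rho(p)=e^{-\theta r},\qquad K(p)=a\int_0^r e^{(\mu-\theta)t}\,dt .$$
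On $[\tau,1]$, the function $\rho$ decreases, $K$ increases, and $K(\tau)=0$.

Let $(m',\,m'+D',\,z',\,\tau)$ be the mirror image of the final state. At time $t$ before the end of recovery, $u=\tau e^{\mu t}$ and $v=z'e^{\mu t}$. During recovery, $\dot\Delta=-\theta\Delta-a(u-v)$, and $q_2$ starts from $q_1(s)+\kappa$. Integrating gives
$$z'=\tau e^{-\mu(s+r)}=\frac{\tau^2}{p}\Big(\frac{1-p}{1-z}\Big)^{\mu}, \tag{2}$$
$$D'=(\tau-z')K-\kappa\rho, \tag{3}$$
$$m'=\rho e^{-\theta s}m+B,\qquad B:=\rho\Big(\kappa+\frac{\lambda}{\theta}(1-e^{-\theta s})\Big)-\frac{1-\lambda}{\theta}(1-\rho)+z'K. \tag{4}$$
Note that $0<z'<\tau^2/p<\tau$, and that $B$ is a continuous function of $(z,p)\in R$.

### Step 2. The key inequality

**Lemma.** The function $H(z,p)=G(z,p)/(\tau-z)$ is strictly increasing in each variable on $R$.

*Proof.* We have already seen this for $p$. Now fix $p$, let $z$ range over $[0,\tau]$, and put $\xi=e^s=(1-z)/(1-p)>1$. Evaluating (1),
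$$G=\kappa\xi^\theta+(1+\mu)\frac{\xi^\theta-1}{\theta}+a(1-p)\frac{\xi-\xi^\theta}{1-\theta}-a\tau\frac{1-\xi^{\theta-\mu}}{\mu-\theta}.$$
Hence
$$\xi^{2-\theta}\,\frac{\partial^2G}{\partial\xi^2}=-(1-\theta)(\kappa\theta+1+\mu)+a\big[(1-p)\theta+\tau(1+\mu-\theta)\xi^{-\mu}\big].$$
The bracket is at most $1+\mu$, and $a<1-\theta$, so this expression is negative. Since $\xi$ is affine in $z$, the function $G$ is concave in $z$. Write
$$H(z,p)=\frac{G(z,p)-G(\tau,p)}{\tau-z}+\frac{G(\tau,p)}{\tau-z}.$$
The first term increases in $z$ by concavity. The second increases strictly because $G(\tau,p)>0$. ∎

### Step 3. Eventual monotonicity

Take an endless solution, and use the subscript $n$ for the quantities of half-cycle $n$. Equations (1) and (3) give
$$H(z_{n+1},p_{n+1})=K(p_n)-\frac{\kappa\rho(p_n)}{\tau-z_{n+1}}. \tag{5}$$
The right side increases in $p_n$ and decreases in $z_{n+1}$. Consider the sequence
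$$z_0-z_1,\quad p_1-p_0,\quad z_1-z_2,\quad p_2-p_1,\quad\dots \tag{6}$$
If two consecutive terms are nonnegative, so is the next. There are two cases.

- If $z_{n+1}\le z_n$ and $p_{n+1}\ge p_n$, then $z_{n+2}\le z_{n+1}$ by (2).
- If $p_{n+1}\ge p_n$ and $z_{n+2}\le z_{n+1}$, then (5) and the Lemma give
$$H(z_{n+2},p_{n+2})\ge H(z_{n+1},p_{n+1})\ge H(z_{n+2},p_{n+1}),$$
so $p_{n+2}\ge p_{n+1}$.

The same holds with all inequalities reversed. Thus (6) is eventually nonnegative, or eventually nonpositive, or alternates strictly in sign throughout. In each case $(z_n)$ and $(p_n)$ are eventually monotone. They are bounded, so they converge, say to $z$ and $p$.

### Step 4. The limit

By (3),
$$\kappa<D_{n+1}\le\tau K(p_n)\le\tau K(1).$$
Hence $K(p)>0$, so $p>\tau$ and $z\le\tau^2/p<\tau$. By (1), $2\mu s_n\le D_n$, so $(s_n)$ is bounded. Since $1-p_n\ge(1-\tau)e^{-s_n}$, we get $p<1$. Thus $(z,p)\in R$.

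By continuity, $s_n,r_n,D_n,B_n$ converge to their values $s,r,D,B$ at $(z,p)$. By (4), $m_{n+1}=\alpha_nm_n+B_n$ with $\alpha_n\to\alpha=e^{-\theta(s+r)}<1$. Therefore
$$m_n\to m=\frac{B}{1-\alpha}. \tag{7}$$

Passing to the limit in (2)–(4) gives $(m',D',z')=(m,D,z)$. So the solution from $(m,m+D,z,\tau)$ is symmetric periodic. Each phase of the original solution follows a fixed linear system, and the initial values and durations of the phases converge. This gives uniform convergence on bounded intervals and proves (a).

### Step 5. The queues

*If $m\ge0$, $m'\ge0$ and $D'>0$, both queues are positive in the interior of the half-cycle.*

Indeed, $e^{\theta t}q_2$ has derivative at most $e^{\theta t}(\lambda-1+a\tau)<0$, and its final value is nonnegative. The derivative of $e^{\theta t}q_1$ is $\lambda e^{\theta t}>0$ during sharing. During recovery it is $e^{\theta t}(\lambda-1+au)$, with $u$ decreasing. So $e^{\theta t}q_1$ first rises and then possibly falls. It starts nonnegative and ends positive, which proves the claim.

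For an oscillating solution, every $m_n$ is positive. Hence $m\ge0$, and the claim applies to the limit.

Next, $e^{\theta t}(q_i-\lambda/\theta)$ is always nonincreasing, and it decreases strictly during recovery. So the bound $q_i\le\lambda/\theta$ is preserved in time. For a solution of period $T$ we also get $(e^{\theta T}-1)(q_i(t)-\lambda/\theta)<0$, that is, $q_i<\lambda/\theta$. This proves (b).

Finally, adding $\varepsilon$ to $\lambda$ and $\varepsilon/\theta$ to both queues preserves the equations and the switching rules. So if $\mathcal O\neq\emptyset$ at some $\lambda$, part (b) gives a symmetric periodic solution with strictly positive queues at every larger admissible arrival rate. This proves (c).

### Step 6. The example

Let $\mu=\kappa=0.1$ and $\theta=\tau=0.01$. Then $\rho=(100p)^{-1/10}>0.6$ and $K=10(100p\rho-1)$. Put
$$L=100(1-\lambda),\qquad c=z'K=e^{-s/10}(0.1\rho-0.001/p)\in(0,\,0.1\rho).$$
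Formulas (3) and (4) become
$$D'=(10p-0.1)\rho-0.1-c>(10p-0.2)\rho-0.1, \tag{8}$$
$$B=\rho\big(L+0.1+100\lambda(1-e^{-s/100})\big)-L+c. \tag{9}$$

Take $\lambda=0.98$, $D\ge4$ and $m>0$. During sharing, $\Delta$ falls from $4$ to $0.1$ at speed at most $2.04$. Hence $s>1.9$, which gives $p\ge1-e^{-s}>0.8$ and $98(1-e^{-s/100})>1.8$. Therefore
$$D'>7.8\cdot0.6-0.1>4,\qquad m'>B>0.6\cdot3.9-2>0.$$
By induction the solution is endless, and by Step 5 it is oscillating. This proves (d) and completes the proof of Theorem 1. ∎

## 3. Supplement: uniqueness and sharpness

This section is not needed for Theorem 1. It settles the uniqueness assertion of [1, Conjecture 5.1] and shows that the exception in Theorem 1(c) occurs. Here "periodic solution" means a periodic endless solution, taken up to a time shift.

**Theorem 2.** Let $\mu=\kappa=0.1$ and $\theta=\tau=0.01$. There is $\lambda_c\in(0,0.98)$ with the following properties.

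(a) For $\lambda_c<\lambda\le0.98$, exactly one periodic solution has nonnegative queues. It is oscillating, and every oscillating solution converges to it.

(b) For $\lambda=0.99$, there are at least two oscillating periodic solutions.

(c) For $\lambda=\lambda_c$, we have $\mathcal O\ne\emptyset$, but no periodic solution has strictly positive queues at all times.

*Proof.* By Theorem 1(a), every periodic solution is symmetric. By (2), the condition $z'=z$ reads
$$z(1-z)^\mu=\tau^2(1-p)^\mu/p.$$
The left side increases from $0$ to $\tau(1-\tau)^\mu$ for $z\in[0,\tau]$. The right side decreases from that value to $0$ for $p\in[\tau,1]$. So the condition defines a continuous decreasing function $z(p)$. Along this curve $s$ increases with $p$, and
$$p-\tau^2/p\le p-z\le s\le-\log(1-p).$$

Periodic solutions correspond to the zeros of the continuous function $f(p)=D'-D$ on this curve. This function does not depend on $\lambda$. At a zero, $m$ is given by (7), so it has the sign of $B$. By the shift in Step 5, $m=(\lambda-\ell(p))/\theta$ with $\ell(p)$ independent of $\lambda$. Since $m<\lambda/\theta$, we have $\ell(p)>0$.

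We examine four ranges of $p$.

*(i) For $p\le0.03$, $f<0$.* By (8), $D'<0.1=\kappa<D$.

*(ii) For $0.06\le p\le0.9$, $f>0$.* By (1), $D\le e^{\theta s}(\kappa+2s)$. Together with (8), this gives
$$f(p)>\big[(10p-0.2)\rho-0.1\big]-1.03\big[0.1-2\log(1-p)\big].$$
The right side is concave in $p$, so it suffices to check the endpoints. At $p=0.06$, where $\rho>0.835$, it exceeds $0.234-0.231$. At $p=0.9$ it exceeds $5.18-4.85$.

*(iii) For $p\ge0.9$, $f$ is strictly decreasing.* Move along the curve so that $s$ increases by $\delta>0$. Then $z$ decreases. Since $g_z>1$ and $g_z$ decreases in $z$, formula (1) shows that $D$ increases by more than $\delta$. Since $1-p=(1-z)e^{-s}\le0.1$, the peak $p$ increases by at most $0.1\delta$. Now
$$D'=\rho\,\big[10p-0.1-0.1e^{-s/10}\big]-0.1+0.001e^{-s/10}/p .$$
The factor $\rho<0.7$ and the last term both decrease. The bracket is positive and increases by at most $1.01\delta$. So $D'$ increases by less than $\delta$.

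*(iv) For $0.03\le p\le0.06$, $B<0$ when $\lambda=0.98$ and $B>0$ when $\lambda=0.99$.* On this interval $\frac89p\le s\le1.1p$ and $0.835<\rho<0.9$. Both $\rho\,(2.2+1.1p)$ and $\rho\,(1.19+0.85p)$ decrease in $p$, since their logarithmic derivatives are below $1-0.1/p<0$. For $\lambda=0.98$, formula (9) gives
$$B\le\rho\,(2.2+1.1p)-2-0.001/p<0.9\cdot2.233-2.016<0.$$
For $\lambda=0.99$, we use $99(1-e^{-s/100})\ge0.98s\ge0.85p$ and $c\ge0.09\rho-0.001/p$ to get
$$B\ge\rho\,(1.19+0.85p)-1-0.001/p>0.835\cdot1.241-1.034>0.$$

By (i) and (ii), $f$ has a zero in $(0.03,0.06)$. By (iv), every zero there has $0.98<\ell<0.99$.

At $\lambda=0.98$, the limit of a solution from Theorem 1(d) has $D\ge4$. Step 6 then gives $p>0.8$ and $B>0$. So $f$ has another zero $p_+$, with $\ell(p_+)<0.98$. By (i)–(iii), it is the only zero outside $(0.03,0.06)$.

Put $\lambda_c=\ell(p_+)$. Parts (a) and (b) now follow from $m=(\lambda-\ell)/\theta$, Step 5 and Theorem 1.

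At $\lambda=\lambda_c$, every periodic solution has $m\le0$, and the one with peak $p_+$ has $m=0$. Add $\varepsilon e^{-\theta t}$ to both queues of the latter. This preserves the equations and the switching rules, and for small $\varepsilon>0$ it gives an oscillating solution. This proves (c). ∎

**Remark.** Perry and Whitt show separately that the stationary point is unique and attracts the solutions that stop oscillating [1, Theorems 5.2 and 5.3]. Those statements concern the dynamics outside the switching cycle, and we neither use nor reprove them. Combined with them, Theorem 2(a) gives the bistability announced in the abstract of [1] for the exact fluid model. Theorem 2(b) shows that the conjectured uniqueness does not hold for all admissible parameters.
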